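\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sig}{\Sigma}
\newcommand{\xr}{\xrightarrow}

\title{Derived categories without Frobenius models}
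\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that realization functors exist in an arbitrary triangulated category, with no enhancement, when the heart has \emph{small covers}. This is a strong form of having no projective objects. It holds for coherent sheaves on every proper variety of positive dimension, for weighted projective lines, and for torsion representations of the circle over a discrete valuation ring. We deduce that the derived categories of these abelian categories have exactly one triangulated structure, so that every equivalence of the underlying categories is exact. In particular, every linear equivalence between derived categories of smooth projective varieties of positive dimension is a Fourier--Mukai transform, and the triangulation of the continuous derived category of Igusa and Todorov is determined by its objects and morphisms.
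\end{abstract}

\maketitle

\section*{Introduction}

Most triangulated categories in representation theory are obtained from Happel's theorem \cite{Happel} as stable categories
\[
\cT\cong\underline{\cF}
\]
of Frobenius categories. The model $\cF$ is extra data, and it is the model that says which triangles are distinguished. This is why Igusa and Todorov built the continuous Frobenius categories \cite{IT}: the objects and morphisms of their continuous categories are easy to write down, but the triangles are not. They give two constructions of the triangulation, compare them by a theorem of Keller and Reiten \cite{KR} which itself requires models, and announce recognition principles for distinguished triangles. Behind this are two general questions about how much the model is needed.
\begin{enumerate}
\item Let $\cT$ satisfy only Verdier's axioms, and let $\cA$ be the heart of a $t$-structure on $\cT$. Does the inclusion of $\cA$ extend to a triangle functor $\cD^b(\cA)\to\cT$?
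\item Are the distinguished triangles of $\cD^b(\cA)$ determined by its underlying category?
\end{enumerate}

A functor as in (1) is called a \emph{realization functor}. It was constructed in \cite{BBD,Beilinson} using a filtered enhancement, in \cite{KV,Keller} using a Frobenius model or a tower of categories, and in \cite{Neeman91} using stronger axioms. Such hypotheses are real restrictions, since there are triangulated categories with no model \cite{MSS,RVdB}. Without them, Hubery \cite{Hubery} obtained the functor for hereditary categories. We know of no earlier general result in higher homological dimension. As for (2), Heller \cite{Heller} parametrized the pre-triangulations of a given category, Balmer \cite{Balmer} observed that one can multiply the third morphism of every triangle by a central unit, and exotic pre-triangulations were recently studied in \cite{DM,HL}. The uniqueness theorems for enhancements \cite{LO,CNS} address a different question: they compare models of one given triangulation.

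We answer both questions for abelian categories with \emph{small covers}. This means that for any objects $A,B$ there is an epimorphism $P\to A$ which kills every morphism $B\to P$. For coherent sheaves on a projective variety of positive dimension, a sum of very negative line bundles will serve as $P$.

In Section \ref{sec0} we recall two forms of the octahedral axiom and the notion of an exact functor on an extension closed subcategory. In Section \ref{sec1} we define small covers and give examples, including the torsion representations of the circle from \cite{IT}.

Section \ref{sec2} contains the main result, Theorem \ref{thm:main}. It implies that \emph{in any triangulated category, a heart with small covers has a realization functor, unique up to unique isomorphism}. So one can recognize $\cD^b(\cA)$ without knowing in advance that a model exists (Corollaries \ref{cor:real} and \ref{cor:surface}).

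In Section \ref{sec3} we take up the second question. We show that, \emph{if $\cA$ has small covers and $\cD^b(\cA)$ is Krull--Schmidt, then every equivalence of categories from $\cD^b(\cA)$ to a triangulated category is a triangle functor in exactly one way} (Theorem \ref{thm:exact}). The equivalence is not assumed to commute with the suspension. Thus the triangulations found by Balmer's method are the only ones. This applies to proper varieties of positive dimension, to connected quivers of infinite representation type, and to the continuous derived category $\cD_r$ of \cite{IT1}. It also removes the exactness hypothesis from Orlov's theorem that equivalences are Fourier--Mukai transforms. The continuous cluster categories themselves, which are obtained from $\cD_r$ as orbit categories, are not covered (Remark \ref{rem:limits}).

The idea of lowering the top cohomology of a complex by a very negative object is due to Orlov \cite[Proposition 2.16]{Orlov}. He used it to extend an isomorphism between two given exact functors, and it was adapted to other settings in \cite{CS,Olander}. The uniqueness statement in our main theorem is a form of his argument. What is new is that the same induction constructs the functor and proves that it is exact, using only Verdier's axioms in the target.

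\setcounter{section}{-1}

\section{Some remarks on triangulated categories}\label{sec0}

Triangulated categories satisfy Verdier's axioms, including the octahedral axiom, and nothing more is assumed. ``Triangle'' means distinguished triangle. If $(u,v,w)$ is a triangle we call $u$ a \emph{fibre} of $v$ and $v$ a \emph{cone} of $u$. Any two fibres of a morphism differ by an isomorphism between their sources.

\subsection{The octahedral axiom}

\begin{lemma}\label{lem:oct}
Let $U_1\xr{u_1}V_1\xr{v_1}W\xr{w_1}\Sig U_1$ be a triangle and let $h:V_1\to N$ be a morphism. Let $a:V\to V_1$ be a fibre of $h$ and $a':U\to U_1$ a fibre of $hu_1$. Then there is a triangle
\[
U\xr{u}V\xr{v_1a}W\xr{w}\Sig U\qquad\text{with}\quad au=u_1a',\quad (\Sig a')w=w_1 .
\]
\end{lemma}

\begin{proof}
Apply the octahedral axiom to the composition $hu_1$ and rotate the resulting triangle.
\end{proof}

The second form is \cite[Lemma 1.4.4]{Neeman} together with its dual.

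\begin{lemma}\label{lem:cart}
Let $Q\xr{(r,h')}V\oplus N'\xr{(h,-e)}N\to\Sig Q$ be a triangle. Then there are triangles
\[
Y\xr{a'}Q\xr{h'}N'\xr{ce}\Sig Y,\qquad Y\xr{ra'}V\xr{h}N\xr{c}\Sig Y .
\]
Either one of them may be prescribed.\qed
\end{lemma}

\subsection{Exact functors}
Throughout, $\cA$ is an essentially small abelian category and $\cD=\cD^b(\cA)$. We write $\cD^{\le b}$, $\cD^{\ge a}$ and $\cD^{[a,b]}$ for the full subcategories of objects with cohomology in the indicated degrees. The letter $\cT$ denotes a triangulated category.

\begin{definition}
Let $\cE$ be one of the categories $\cD^{[a,b]}$, $\cD^{\ge a}$, $\cD$. An \emph{exact functor} $\cE\to\cT$ is an additive functor $F$ together with maps
\[
\partial:\Hom(Z,\Sig X)\to\Hom(FZ,\Sig FX),\qquad X,Z\in\cE,
\]
natural in $X$ and $Z$, such that $(Fu,Fv,\partial w)$ is a triangle for every triangle $X\xr uY\xr vZ\xr w\Sig X$ with $X,Y,Z\in\cE$. An \emph{isomorphism} of exact functors is a natural isomorphism commuting with $\partial$.
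\end{definition}

The maps $\partial$ are additive, as is any natural transformation between additive functors. If $X$ and $\Sig X$ lie in $\cE$, the triangle $X\to0\to\Sig X$ shows that
\begin{equation}\label{eq:sigma}
\sigma_X=\partial(\id_{\Sig X}):F\Sig X\to\Sig FX
\end{equation}
is a natural isomorphism. So an exact functor on $\cD$ is the same as a triangle functor. An exact functor on $\cA=\cD^{[0,0]}$ is a $\partial$-functor in the sense of \cite{KV,Keller}. The inclusion of the heart of a $t$-structure is an example.

\begin{lemma}\label{lem:shift}
Every exact functor $F:\cD^{\ge0}\to\cT$ extends to a triangle functor on $\cD$. Every isomorphism between the restrictions of two triangle functors to $\cD^{\ge0}$ extends uniquely to $\cD$.
\end{lemma}

\begin{proof}
For $h:Z\to\Sig X$ with $X,Z\in\cD^{\ge1}$, naturality gives $\partial h=\sigma_XF(h)$ and $\partial(\Sig h)=\Sig F(h)\,\sigma_Z$. Hence $\sigma$ is an isomorphism of exact functors $F\Sig\cong\Sig F$ on $\cD^{\ge1}$. It identifies the exact functor $\Sig^nF\Sig^{-n}$ on $\cD^{\ge-n}$ with the restriction of the next one, so these functors glue. The component at $\Sig X$ of an isomorphism of triangle functors is determined, through $\sigma$, by the component at $X$. This formula defines the required extension of an isomorphism.
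\end{proof}

\section{Abelian categories with small covers}\label{sec1}

We first describe how to lower the top degree of a complex, which can be done in any abelian category. Then we introduce the condition that makes this process rigid.

\subsection{Covers of complexes}

Fix an integer $b$.

\begin{lemma}\label{lem:efface}
Let $P\in\cA$, $W\in\cD^{\le b-1}$ and $g:\Sig^{-b}P\to W$. There is an epimorphism $e:P'\to P$ with $g\circ\Sig^{-b}e=0$.
\end{lemma}

\begin{proof}
Represent $W$ by a complex in degrees $\le b-1$, and $g$ by a quasi-isomorphism $Q\to\Sig^{-b}P$ and a chain map $Q\to W$. We may truncate $Q$ so that it lies in degrees $\le b$. Then $Q^b\to P$ is an epimorphism, and the chain map $\Sig^{-b}Q^b\to Q\to W$ is zero.
\end{proof}

\begin{definition}
A \emph{cover} of $Y\in\cD^{\le b}$ is a morphism $p:\Sig^{-b}P\to Y$, with $P\in\cA$, for which $H^b(p)$ is an epimorphism. For each cover we choose a triangle
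\begin{equation}\label{eq:cover}
Y\xr{a_p}Y_p\xr{h_p}N_P\xr{-\Sig p}\Sig Y,\qquad N_P=\Sig^{1-b}P .
\end{equation}
A \emph{refinement} of $p$ is a cover $p\circ\Sig^{-b}e$, where $e:P'\to P$ is an epimorphism.
\end{definition}

The cohomology sequence shows that $Y_p\in\cD^{\le b-1}$. If $b\ge1$ and $Y\in\cD^{[0,b]}$, then $Y_p$ and $N_P$ lie in $\cD^{[0,b-1]}$.

\begin{lemma}\label{lem:covers}
Let $Y\in\cD^{\le b}$.
\begin{enumerate}
\item $Y$ has a cover, and any two covers have a common refinement.
\item Let $f:Y\to W$ with $W\in\cD^{\le b-1}$. Every cover has a refinement $p$ such that $f=ga_p$ for some $g$. The morphism $g$ is unique up to morphisms factoring through $h_p$.
\item If $p'=p\circ\Sig^{-b}e$ refines $p$, there is $r:Y_{p'}\to Y_p$ with $ra_{p'}=a_p$ and a triangle
\[
Y_{p'}\xr{(r,h_{p'})}Y_p\oplus N_{P'}\xr{(h_p,\,-\Sig^{1-b}e)}N_P\to\Sig Y_{p'} .
\]
\end{enumerate}
\end{lemma}

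\begin{proof}
(1) If $Y$ is a complex in degrees $\le b$, the inclusion of its top term is a cover. Given two covers, let $Q$ be the fibre product of their sources over $H^bY$. The two resulting morphisms $\Sig^{-b}Q\to Y$ agree on $H^b$, so their difference factors through the truncation $\tau_{\le b-1}Y$. By Lemma \ref{lem:efface} they agree after a further refinement.

(2) Use Lemma \ref{lem:efface} to arrange $fp=0$, and apply $\Hom(-,W)$ to \eqref{eq:cover}.

(3) Complete $(h_p,-\Sig^{1-b}e)$ to a triangle with first term $Q$. Apply Lemma \ref{lem:cart}, prescribing \eqref{eq:cover} as the second triangle. The first triangle then has third morphism $-\Sig p'$, so it is isomorphic to the one chosen for $p'$.
\end{proof}

\subsection{Small covers}

\begin{definition}
The category $\cA$ has \emph{small covers} if for all $A,B\in\cA$ there is an epimorphism $e:P\to A$ such that $eg=0$ for all $g:B\to P$.

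An exact functor $F:\cA\to\cT$ has \emph{small covers} if for all $A,B\in\cA$ and $n\ge0$ there is an epimorphism $e:P\to A$ such that $F(e)g=0$ for all $g:\Sig^nFB\to FP$.
\end{definition}

Suppose that $F$ is fully faithful and $\Hom(\Sig^nFB,FA)=0$ for all $A,B$ and all $n>0$. Then $F$ has small covers if and only if $\cA$ does. Taking $B=A$ shows that a category with small covers has no nonzero projective objects.

\begin{proposition}\label{prop:examples}
Let $K$ be a field. The following abelian categories have small covers.
\begin{enumerate}
\item $\coh X$, where $X$ is a proper $K$-scheme none of whose associated points is closed. An example is a proper variety of positive dimension.
\item Any $K$-linear $\cA$ such that $\cD^b(\cA)$ is Hom-finite and has a Serre functor $\nu$ with $\nu\cA\subseteq\cD^{\le-1}$.
\item The finitely presented representations of the circle over a discrete valuation ring \cite[Section 1]{IT} which are killed by a power of the uniformizer $t$.
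\item The category $\cA_\Lambda$ of finite sums of interval representations $V_{(x,y]}$, where $x<y$ lie in a linearly ordered set $\Lambda$ with no least element.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A section of a coherent sheaf over an open set $X\setminus V(J)$ extends to a morphism from some power of the ideal $J$. So every coherent sheaf is a quotient of a finite sum of ideals of $\cO_X$, and we may assume that $A$ is an ideal.

The closure of each associated point of $X$ contains infinitely many closed points. Choose two disjoint finite sets of closed points, each meeting all these closures, and let $I_1,I_2$ be their ideals. The image of a morphism $B\to A$ which lands in $I_i^mA$ for all $m$ vanishes at the points of the $i$th set, by Krull's intersection theorem. A nonzero ideal has the closure of an associated point in its support, so this image is zero. Since $\Hom(B,A)$ is finite dimensional, $\Hom(B,I_i^mA)=0$ for large $m$. Finally, $I_1^mA\oplus I_2^mA\to A$ is an epimorphism because $I_1^m+I_2^m=\cO_X$.

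(2) Applying Lemma \ref{lem:efface} successively to a basis, we find an epimorphism $P\to A$ for which $\Hom(A,\nu B)\to\Hom(P,\nu B)$ is zero. This map is dual to $\Hom(B,P)\to\Hom(B,A)$.

(3) The category is abelian and hereditary, since finitely generated torsion-free representations are projective \cite[Proposition 1.2.3]{IT}. Choose $m$ with $t^mA=0=t^mB$ and an epimorphism $Q\to A$ with $Q$ finitely generated projective. Put $P=Q/t^{2m}Q$. As $Q$ is torsion-free, every morphism $B\to P$ lands in $t^mP$, which maps to zero in $A$.

(4) We use the convention of \cite{IT1}: $\Hom(V_{(x,y]},V_{(x',y']})$ is $K$ if $x\le x'<y\le y'$, and is zero otherwise. Take $z\in\Lambda$ below all endpoints occurring in $A$ and $B$. Each summand $V_{(x,y]}$ of $A$ is a quotient of $V_{(z,y]}$, and $\Hom(B,V_{(z,y]})=0$.
\end{proof}

Case (2) includes all hereditary categories with Serre duality and without nonzero projectives. Examples are the categories of coherent sheaves on weighted projective lines \cite{GL}. If $Q$ is a finite connected acyclic quiver which is not Dynkin, then $\mathrm{mod}\,KQ$ is derived equivalent to such a hereditary category, obtained by placing the shifted preinjective modules in front of the preprojective ones \cite{ReVdB}.

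\section{The extension theorem}\label{sec2}

\subsection{Statement and inductive step}

\begin{theorem}\label{thm:main}
Let $\cT$ be any triangulated category and let $F:\cA\to\cT$ be an exact functor with small covers. Then $F$ extends to a triangle functor $\cD^b(\cA)\to\cT$. Between any two extensions there is a unique isomorphism of triangle functors which is the identity on $\cA$.
\end{theorem}

We extend $F$ one degree at a time.

\begin{proposition}\label{prop:step}
Let $b\ge1$ and let $(F,\partial):\cD^{[0,b-1]}\to\cT$ be an exact functor whose restriction to $\cA$ has small covers.
\begin{enumerate}
\item $F$ extends to an additive functor on $\cD^{[0,b]}$ satisfying
\begin{equation}\label{eq:star}
Fa_p\text{ is a fibre of }Fh_p\quad\text{for every cover $p$ of every }Y\in\cD^{[0,b]} .
\end{equation}
\item Between any two extensions satisfying \eqref{eq:star} there is a unique natural isomorphism which is the identity on $\cD^{[0,b-1]}$.
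\item For any extension satisfying \eqref{eq:star}, the maps $\partial$ have a unique extension to $\cD^{[0,b]}$ which is natural in both variables. With it, $F$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (1), (3) and induction, $F$ extends to an exact functor on $\cD^{\ge0}$. Every exact extension satisfies \eqref{eq:star}, because the first three terms of \eqref{eq:cover} lie in $\cD^{[0,b]}$. So by (2) and induction two exact extensions are related by a unique natural isomorphism, and this commutes with $\partial$ by the uniqueness in (3). Now apply Lemma \ref{lem:shift}.
\end{proof}

In the next two subsections we prove the proposition, keeping its notation. The object $FY$ has to be a fibre of $Fh_p$. The difficulty is that fibres are not functorial. We overcome it by showing that this fibre has a universal property.

\subsection{Extending the functor}

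The isomorphisms \eqref{eq:sigma} give natural identifications $F\Sig^{-i}A\cong\Sig^{-i}FA$ for $A\in\cA$ and $0\le i\le b-1$. In particular $\Sig^{-1}FN_P\cong\Sig^{-b}FP$.

\begin{definition}
An object $T\in\cT$ is a \emph{test object} if for every $A\in\cA$ there is an epimorphism $e:P\to A$ such that $\Sig^{-b}Fe$ kills all morphisms $T\to\Sig^{-b}FP$.
\end{definition}

\begin{lemma}\label{lem:test}
The following are test objects: $FW$ and $\Sig^{-1}FW$ for $W\in\cD^{[0,b-1]}$, and the source of a fibre of $Fh_p$ for a cover $p$ of an object of $\cD^{[0,b]}$.
\end{lemma}

\begin{proof}
Since $F$ has small covers, $\Sig^{-i}FB$ is a test object for $B\in\cA$ and $i\le b$. Let $T'\to T\to T''\to\Sig T'$ be a triangle whose terms $T',T''$ are test objects. Choose $e_1:P_1\to A$ for $T''$ and then $e_2:P_2\to P_1$ for $T'$. For any $g:T\to\Sig^{-b}FP_2$, the morphism $(\Sig^{-b}Fe_2)g$ vanishes on $T'$. So it factors through $T''$ and is killed by $\Sig^{-b}Fe_1$. Thus test objects are closed under extensions.

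By exactness of $F$ on the truncation triangles, $FW$ is an iterated extension of the objects $\Sig^{-i}FH^iW$ with $i\le b-1$. The source of a fibre of $Fh_p$ is an extension of $FY_p$ and $\Sig^{-b}FP$. The lemma follows.
\end{proof}

Fix $Y\in\cD^{[0,b]}$. For a cover $p$ of $Y$ and $T\in\cT$ put
\[
K_p(T)=\{g:T\to FY_p\mid F(h_p)g=0\}.
\]
If $p'$ refines $p$, the morphism $Fr$ from Lemma \ref{lem:covers}(3) induces a map $K_{p'}(T)\to K_p(T)$. Any other $r$ with $ra_{p'}=a_p$ induces the same map, by Lemma \ref{lem:covers}(2). So the groups $K_p(T)$ form an inverse system over the directed family of covers.

A fibre $\varphi:\Phi\to FY_p$ of $Fh_p$ induces a surjection $\Hom(T,\Phi)\to K_p(T)$. We say that $p$ is \emph{fine for} $T$ if this map is bijective. This does not depend on the choice of fibre.

\begin{lemma}\label{lem:fine}
Let $p'$ be a refinement of $p$.
\begin{enumerate}
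\item If $\varphi'$ is a fibre of $Fh_{p'}$, then $F(r)\varphi'$ is a fibre of $Fh_p$.
\item If $p$ is fine for $T$, then so is $p'$, and $K_{p'}(T)\to K_p(T)$ is bijective.
\item If $T$ is a test object, then every cover has a refinement which is fine for $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p'=p\circ\Sig^{-b}e$. The triangle of Lemma \ref{lem:covers}(3) has its three terms in $\cD^{[0,b-1]}$, so $F$ takes it to a triangle. Lemma \ref{lem:cart} then gives (1). It also shows that, in a triangle
\[
\Sig^{-b}FP'\to\Phi\xr{\varphi'}FY_{p'}\xr{Fh_{p'}}FN_{P'},
\]
the first morphism factors through $\Sig^{-b}Fe$. If $e$ is chosen as in the definition of a test object, this first morphism induces zero on $\Hom(T,-)$, which proves (3).

For (2), the composition $\Hom(T,\Phi)\to K_{p'}(T)\to K_p(T)$ is bijective by (1), and its first map is surjective. So both maps are bijective.
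\end{proof}

For $T\in\cT$ let $L_Y(T)$ be the group of natural transformations
\[
\lambda:\Hom(Y,-)\to\Hom(T,F-)
\]
of functors on $\cD^{[0,b-1]}$. Then $\lambda\mapsto(\lambda(a_p))_p$ is a bijection from $L_Y(T)$ to $\varprojlim K_p(T)$. Its inverse sends a compatible family $(\lambda_p)$ to the transformation $ga_p\mapsto F(g)\lambda_p$, which is well defined by Lemma \ref{lem:covers}. Lemma \ref{lem:fine}(2) therefore gives
\begin{equation}\label{eq:L}
L_Y(T)\cong K_p(T)\qquad\text{whenever $p$ is fine for $T$.}
\end{equation}

\begin{definition}
A \emph{value} of $F$ at $Y$ is an object $\Phi\in\cT$ with an element $\lambda\in L_Y(\Phi)$ such that $\lambda(a_p)$ is a fibre of $Fh_p$ for every cover $p$ of $Y$.
\end{definition}

\begin{lemma}\label{lem:value}
$F$ has a value at $Y$. If $(\Phi,\lambda)$ is any value, then $\Phi$ is a test object, and composition with $\lambda$ is a bijection $\Hom(T,\Phi)\to L_Y(T)$ for every test object $T$.
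\end{lemma}

\begin{proof}
By Lemma \ref{lem:fine}(1) and directedness, the sources of the fibres of all the morphisms $Fh_p$ are isomorphic to a single object $\Phi$. It is a test object by Lemma \ref{lem:test}. Choose a cover $p$ which is fine for $\Phi$ itself, and a fibre $\varphi:\Phi\to FY_p$ of $Fh_p$. By \eqref{eq:L} there is $\lambda\in L_Y(\Phi)$ with $\lambda(a_p)=\varphi$.

Let $p'$ refine $p$, and let $\varphi':\Phi'\to FY_{p'}$ be a fibre of $Fh_{p'}$. Then $F(r)\varphi'$ is a fibre of $Fh_p$, so it equals $\varphi\theta$ for an isomorphism $\theta:\Phi'\to\Phi$. The elements $\varphi'\theta^{-1}$ and $\lambda(a_{p'})$ of $K_{p'}(\Phi)$ both map to $\varphi$. By Lemma \ref{lem:fine}(2) they are equal, so $\lambda(a_{p'})$ is a fibre. An arbitrary cover has a common refinement with $p$, and Lemma \ref{lem:fine}(1) gives the same conclusion for it. Thus $(\Phi,\lambda)$ is a value.

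Now let $(\Phi,\lambda)$ be any value and $T$ a test object. Choose $p$ fine for $T$. The composition $\Hom(T,\Phi)\to L_Y(T)\to K_p(T)$ is bijective by definition of fineness, and its second map is bijective by \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}(1),(2)]
For each $Y\in\cD^{[0,b]}$ choose a value $(FY,\lambda^Y)$. If $Y\in\cD^{[0,b-1]}$, the given object $FY$ with $\lambda^Y(g)=Fg$ is a value, since $F$ is exact on \eqref{eq:cover}. In that case we make this choice.

For $f:X\to Y$, Lemma \ref{lem:value} gives a unique morphism $Ff:FX\to FY$ with
\[
\lambda^Y(g)\,Ff=\lambda^X(gf)\qquad\text{for all }g:Y\to W,\ W\in\cD^{[0,b-1]} .
\]
By uniqueness this defines an additive functor. If $Y\in\cD^{[0,b-1]}$, taking $g=\id$ gives $Ff=\lambda^X(f)$. So the new functor extends the old one and satisfies \eqref{eq:star}.

Conversely, for any extension satisfying \eqref{eq:star}, the object $FY$ with the transformation $g\mapsto Fg$ is a value at $Y$. By Lemma \ref{lem:value}, two values are isomorphic in exactly one way compatible with these transformations. The same lemma shows that these isomorphisms are natural in $Y$.
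\end{proof}

\subsection{Extending the triangles}

From now on $F$ is any extension to $\cD^{[0,b]}$ satisfying \eqref{eq:star}. By Lemma \ref{lem:value}, $FY$ is a test object for every $Y\in\cD^{[0,b]}$.

\begin{lemma}\label{lem:partial}
The maps $\partial$ have a unique natural extension to $\cD^{[0,b]}$.
\end{lemma}

\begin{proof}
Let $w:Z\to\Sig X$ with $X\in\cD^{[0,b]}$. First suppose that $Z\in\cD^{[0,b-1]}$. The rule $g\mapsto\Sig^{-1}\partial((\Sig g)w)$ is an element of $L_X(\Sig^{-1}FZ)$, and $\Sig^{-1}FZ$ is a test object. So there is a unique $\partial w:FZ\to\Sig FX$ with
\[
(\Sig Fg)\,\partial w=\partial((\Sig g)w)\qquad\text{for all }g:X\to W,\ W\in\cD^{[0,b-1]} .
\]
By uniqueness, this extends the given maps and is natural in $X\in\cD^{[0,b]}$ and $Z\in\cD^{[0,b-1]}$.

Now let $Z\in\cD^{[0,b]}$. Since $\Sig X\in\cD^{\le b-1}$, we can write $w=w_1a_p$ for a cover $p$ of $Z$. Put
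\[
\partial w=\partial(w_1)\,Fa_p .
\]
Changing $w_1$ by $kh_p$ changes the right side by $\partial(k)F(h_pa_p)=0$. Refining $p$ does not change it, by the naturality already established. So $\partial w$ is well defined. Moreover $\partial(w'g)=\partial(w')Fg$ for every $g:Z\to W$ with $W\in\cD^{[0,b-1]}$, as one sees by factoring $g$ through some $a_p$. This shows that the two definitions agree when both apply and that $\partial$ is natural in $Z$. Naturality in $X$ is inherited from the first case. Both displayed formulas are forced by naturality, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}(3)]
Let $X\xr uY\xr vZ\xr w\Sig X$ be a triangle with $X,Y,Z\in\cD^{[0,b]}$. We must show that $(Fu,Fv,\partial w)$ is a triangle.

\emph{Case 1: $Z\in\cD^{[0,b-1]}$.} Then $H^b(u)$ is an epimorphism, so $up$ is a cover of $Y$ for every cover $p$ of $X$. By Lemma \ref{lem:fine} we can refine $p$ until $p$ is fine for $\Sig^{-1}FZ$ and $up$ is fine for $FX$. The octahedral axiom in $\cD$, applied to the composition $up$, gives a triangle
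\[
X_p\xr{u_1}Y_{up}\xr{v_1}Z\xr{w_1}\Sig X_p
\]
with $u_1a_p=a_{up}u$, $h_{up}u_1=h_p$, $v_1a_{up}=v$ and $w_1=(\Sig a_p)w$. Its three terms lie in $\cD^{[0,b-1]}$, so $(Fu_1,Fv_1,\partial w_1)$ is a triangle. Apply Lemma \ref{lem:oct} to this triangle, the morphism $Fh_{up}$, and the fibres $Fa_{up}$ and $Fa_p$. We get a triangle
\[
FX\xr{u'}FY\xr{Fv}FZ\xr{w'}\Sig FX
\]
with
\[
F(a_{up})\,u'=F(a_{up})\,Fu,\qquad (\Sig Fa_p)\,w'=\partial w_1=(\Sig Fa_p)\,\partial w .
\]
By the choice of $p$, these equations imply $u'=Fu$ and $w'=\partial w$.

\emph{Case 2: $Z$ is arbitrary.} Since $H^{b+1}X=0$, the morphism $H^b(v)$ is an epimorphism. So $vq$ is a cover of $Z$ for every cover $q$ of $Y$. Choose $q$ so that $q$ is fine for $FX$ and $vq$ is fine for $FY$. The octahedral axiom for the composition $vq$ gives, after rotation, a triangle
\[
X\xr{a_qu}Y_q\xr{v_1}Z_{vq}\xr{w_1}\Sig X
\]
with $v_1a_q=a_{vq}v$, $h_{vq}v_1=h_q$ and $w_1a_{vq}=w$. Case 1 applies to it. Hence
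\[
FY_q\xr{Fv_1}FZ_{vq}\xr{\partial w_1}\Sig FX\xr{-\Sig F(a_qu)}\Sig FY_q
\]
is a triangle. Apply Lemma \ref{lem:oct} with the morphism $Fh_{vq}$ and the fibres $Fa_{vq}$ and $Fa_q$. Since $\partial(w_1)Fa_{vq}=\partial w$, we get a triangle
\[
FY\xr{v'}FZ\xr{\partial w}\Sig FX\xr{-\Sig u'}\Sig FY
\]
with $F(a_{vq})\,v'=F(a_{vq})\,Fv$ and $F(a_q)\,u'=F(a_q)\,Fu$. By the choice of $q$ we have $v'=Fv$ and $u'=Fu$. Rotating this triangle finishes the proof.
\end{proof}

\subsection{Realization functors}

\begin{corollary}\label{cor:real}
Let $\cA$ be the heart of a $t$-structure on a triangulated category $\cT$, and suppose that $\cA$ has small covers. Then the inclusion of $\cA$ extends to a triangle functor $\cD^b(\cA)\to\cT$, unique up to unique isomorphism.

If the $t$-structure is bounded, this functor is an equivalence if and only if every morphism $A\to\Sig^nB$ in $\cT$, with $A,B\in\cA$ and $n\ge2$, vanishes after composition with some epimorphism $P\to A$.
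\end{corollary}

\begin{proof}
The inclusion is exact and fully faithful, and negative extensions between objects of a heart vanish. So it has small covers and Theorem \ref{thm:main} applies. The extension is $t$-exact and is the identity on hearts. The last statement is Beilinson's criterion for such a functor to be an equivalence \cite[Lemma 1.4]{Beilinson}.
\end{proof}

In dimension two the last condition is automatic.

\begin{corollary}\label{cor:surface}
Let $\cT$ be a Hom-finite triangulated category over a field, with a Serre functor $\nu$ and a bounded $t$-structure whose heart satisfies $\nu\cA=\Sig^2\cA$. If $\cA$ has small covers, then $\cT$ is triangle equivalent to $\cD^b(\cA)$. In particular, $\cT$ is the stable category of a Frobenius category.
\end{corollary}

\begin{proof}
The space $\Hom(A,\Sig^nB)$ is dual to $\Hom(\Sig^n\nu^{-1}B,A)$, and $B'=\Sig^2\nu^{-1}B$ lies in $\cA$. So this space is zero for $n>2$. For $n=2$, choose an epimorphism $P\to A$ killing $\Hom(B',P)$. By duality $\Hom(A,\Sig^2B)\to\Hom(P,\Sig^2B)$ is zero. Now use Corollary \ref{cor:real}.
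\end{proof}

\section{Distinguished triangles}\label{sec3}

We now show that the triangles of $\cD^b(\cA)$ can be recovered from its underlying category. The first two morphisms of a triangle are recognized by minimality. The third is then forced by Proposition \ref{prop:step}.

\subsection{Automatic exactness}

\begin{theorem}\label{thm:exact}
Suppose that $\cA$ has small covers and that $\cD=\cD^b(\cA)$ is Krull--Schmidt. Let $\cT$ be any triangulated category and let $G:\cD\to\cT$ be a fully faithful functor with a left or a right adjoint, for example an equivalence of categories. Then there is a unique natural isomorphism $G\Sig\cong\Sig G$ which makes $G$ a triangle functor.
\end{theorem}

A functor with an adjoint is additive. Recall that $u:X\to Y$ is \emph{right minimal} if every endomorphism $x$ of $X$ with $ux=u$ is invertible, and that \emph{left minimal} is defined dually. In a triangle $(u,v,w)$, the morphism $u$ is right minimal if and only if $v$ is left minimal. This follows by completing endomorphisms to morphisms of triangles and using the five lemma. The next lemma is in the spirit of \cite{Heller}.

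\begin{lemma}\label{lem:two}
Let $\cC$ be a Krull--Schmidt triangulated category in which every indecomposable object is both the source and the target of nonzero noninvertible morphisms between indecomposables. Let $G:\cC\to\cT$ be fully faithful with a left or a right adjoint. Then $G\Sig X\cong\Sig GX$ for every object $X$, and $Gv$ is a cone of $Gu$ for every triangle $(u,v,w)$ in $\cC$.
\end{lemma}

\begin{proof}
The statement is self-dual, so we may assume that $G$ has a right adjoint. Then $G$ preserves weak cokernels. Being fully faithful, it also preserves left and right minimality.

Suppose first that $u$ is right minimal. Then $v$ is a left minimal weak cokernel of $u$, so $Gv$ is a left minimal weak cokernel of $Gu$. So is any cone of $Gu$ in $\cT$. Left minimal weak cokernels are unique up to isomorphism, hence $Gv$ is a cone of $Gu$.

Next let $X$ be indecomposable, and choose a nonzero noninvertible $u:X\to Y$ with $Y$ indecomposable. Complete it to a triangle $(u,v,w)$. Both $u$ and $v$ are nonzero with indecomposable source, so both are right minimal. Thus $Gv$ is a cone of $Gu$, which shows that a cone of $Gv$ has target $\Sig GX$. But $Gw$ is also a cone of $Gv$. Therefore $G\Sig X\cong\Sig GX$, and this extends to all objects by taking sums.

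Finally, every triangle in $\cC$ is the direct sum of one whose first morphism is right minimal and one of the form $X\to0\to\Sig X\xr{\id}\Sig X$. The assertion has now been proved for both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We check the hypothesis of Lemma \ref{lem:two}. Let $X\in\cD$ be indecomposable, with top cohomology $H$ in degree $b$. Since $\cA$ has small covers, $X$ has a cover $p$ for which $P\to H$ kills $\Hom(H,P)$. Then $p$ is nonzero and is not a split epimorphism. Equivalently, $a_p$ is not a split monomorphism and is nonzero. Nonzero components of $p$ and $a_p$ give the required morphisms.

Let $0\to A\xr uB\xr vC\to0$ be exact in $\cA$. By the lemma there is a triangle $(Gu,Gv,w')$ in $\cT$. Two choices of $w'$ differ by an automorphism of $GC$ which fixes $Gv$. Since $G$ is fully faithful and $v$ is an epimorphism, this automorphism is the identity. So $w'$ is unique.

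Given a morphism of short exact sequences, its first two components extend to a morphism of the corresponding triangles in $\cT$. For the same reason as before, the third component of this extension is the image under $G$ of the given one. So $w'$ is natural. Thus $G|_{\cA}$ is an exact functor in exactly one way. It has small covers, because $\cA$ does and
\[
\Hom(\Sig^nGB,GA)\cong\Hom(\Sig^nB,A)=0\qquad(n>0).
\]

By Lemma \ref{lem:two}, $G$ satisfies \eqref{eq:star} for every $b\ge1$. Proposition \ref{prop:step}(3) and induction now show that $G|_{\cD^{\ge0}}$ is exact in exactly one way. The same argument applies with $\Sig^n\cA$ in place of $\cA$, so $G|_{\cD^{\ge-n}}$ is exact in exactly one way for every $n$. By uniqueness these structures are compatible, and together they give the unique exact structure on $G$.
\end{proof}

\subsection{Varieties and algebras}

The derived categories of all the examples in Proposition \ref{prop:examples} are Krull--Schmidt, since their endomorphism rings have finite length and idempotents split. Let $Z(\cA)$ denote the ring of natural endomorphisms of the identity functor of $\cA$. It acts on $\cD^b(\cA)$ termwise.

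\begin{corollary}\label{cor:unique}
Suppose that $\cA$ has small covers and that $\cD=\cD^b(\cA)$ is Krull--Schmidt.
\begin{enumerate}
\item For any triangulated structure on the underlying category of $\cD$, with any suspension $\Sig'$, there is a unique isomorphism $\Sig\cong\Sig'$ carrying the standard triangles to the given ones.
\item The triangulations with suspension $\Sig$ are in bijection with the units $z$ of $Z(\cA)$. The one corresponding to $z$ consists of the sequences $(u,v,zw)$, where $(u,v,w)$ is a standard triangle.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is Theorem \ref{thm:exact} for the identity functor. It shows that the triangulations with suspension $\Sig$ correspond bijectively to the natural automorphisms of $\Sig$, or equivalently of $\id_\cD$. Let $\eta$ be an automorphism of $\id_\cD$. Its restriction to $\Sig^n\cA$ is a unit $z_n\in Z(\cA)$. By Proposition \ref{prop:step}(2), applied inductively to the identity functor, $\eta=z_n$ on all of $\cD^{\ge-n}$. Hence all the $z_n$ are equal, and $\eta=z_0$.
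\end{proof}

For a proper variety $X$ of positive dimension over an algebraically closed field $K$ we have $Z(\coh X)=K$. So rescaling the third morphism by an element of $K^\times$ is the only way to change the triangles of $\cD^b(\coh X)$. By the remarks after Proposition \ref{prop:examples}, part (1) also holds for $\cD^b(\mathrm{mod}\,KQ)$ when $Q$ is a finite connected acyclic quiver which is not Dynkin. It holds as well for the canonical algebras, which are derived equivalent to weighted projective lines \cite{GL}.

Orlov's theorem \cite{Orlov} says that a $K$-linear fully faithful triangle functor between the derived categories of two smooth projective varieties is isomorphic to a Fourier--Mukai transform. (The adjoint assumed there exists by \cite{BVdB}.) Combining it with Theorem \ref{thm:exact}, we obtain a statement in which triangles and suspensions no longer appear in the hypothesis.

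\begin{corollary}
Let $X$ and $Y$ be smooth projective varieties over $K$, with $\dim X>0$. Every $K$-linear equivalence of categories $\cD^b(\coh X)\to\cD^b(\coh Y)$ is isomorphic to a Fourier--Mukai transform. The same holds for every fully faithful $K$-linear functor which has a left or a right adjoint.\qed
\end{corollary}

\subsection{The continuous derived category}

We recall the category $\cD_r$ of \cite{IT1}, after translating the second coordinate by $r$. It is a Krull--Schmidt $K$-category. Its indecomposable objects are the pairs $(x,y)$ of real numbers with $x<y<x+2r$, and
\[
\Hom((x,y),(x',y'))=\begin{cases}K&\text{if }x\le x'<y\le y'<x+2r,\\0&\text{otherwise.}\end{cases}
\]
Composition is multiplication of scalars whenever all three spaces are nonzero. In \cite{IT1} this category is triangulated, with $\Sig(x,y)=(y,x+2r)$, by realizing it as the stable category of a Frobenius category. The next result says that no other outcome was possible.

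\begin{corollary}
For any triangulated structure on the additive category $\cD_r$, with suspension $\Sig'$, there is a unique isomorphism $\Sig\cong\Sig'$ carrying the triangles of \cite{IT1} to the given ones.
\end{corollary}

\begin{proof}
For a finite nonempty set $S\subset\RR/2r\ZZ$, let $\cC_S$ be the additive subcategory of objects with no coordinate in $S$. It is a triangulated subcategory, since the exact sequences of the Frobenius model split in each coordinate \cite{IT1}.

Choose $\theta\in\RR$ representing an element of $S$, and let $\Lambda$ be the interval $(\theta,\theta+2r)$ with the representatives of $S$ removed. The objects with coordinates in $\Lambda$ form a copy of the category $\cA_\Lambda$ of Proposition \ref{prop:examples}(4). Every indecomposable object of $\cC_S$ is a shift of one of these, and $\Hom(A,\Sig^nB)=0$ for $A,B\in\cA_\Lambda$ and $n\ne0,1$. So $\cA_\Lambda$ is the heart of a bounded $t$-structure, and $\cC_S\simeq\cD^b(\cA_\Lambda)$ by Corollary \ref{cor:real}.

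Lemma \ref{lem:two}, applied to the identity functor of $\cD_r$, shows that $\cC_S$ is a triangulated subcategory for the second structure as well. Corollary \ref{cor:unique} gives a unique isomorphism $\Sig\cong\Sig'$ of the required kind on $\cC_S$. By uniqueness, the isomorphisms for $S$ and $S'$ agree on $\cC_S\cap\cC_{S'}=\cC_{S\cup S'}$. Any finite set of objects lies in some $\cC_S$, so they combine to a natural isomorphism on $\cD_r$ which matches the triangles.
\end{proof}

\subsection{Limits of the method}

The hypothesis of small covers cannot be dropped from Theorem \ref{thm:exact}, even for hereditary categories.

\begin{example}
Let $R=K[t]_{(t)}$ and let $u$ be a unit of $K[[t]]$ which does not lie in $R$. Each object of $\cD^b(\mathrm{mod}\,R)$ is the sum of its shifted cohomology modules, and morphisms are matrices with entries in $\Hom$ and $\Ext^1$. The groups $\Ext^1$ have finite length. So we get an autoequivalence $G$ of the underlying category by fixing the entries in $\Hom$ and multiplying those in $\Ext^1$ by $u$.

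An isomorphism $G\Sig\cong\Sig G$ acts at the object $R$ by a unit $z\in R$. If it made $G$ exact, the triangles $R\xr{t^n}R\to R/t^n\to\Sig R$ would give $zu\equiv1\pmod{t^n}$ for all $n$. This is impossible since $u\notin R$. In contrast, Theorem \ref{thm:exact} does apply to the torsion modules over $R$.
\end{example}

\begin{remark}\label{rem:limits}
The continuous cluster category $\cC_\pi$ of \cite{IT} satisfies $\Sig X\cong X$ for all $X$. It therefore has no bounded $t$-structure, and the induction on the top degree cannot be carried out there. Our results determine the triangulation of the category $\cD_\pi$ from which it is obtained as an orbit category. We make no claim about the uniqueness of the triangulation of $\cC_\pi$ itself.
\end{remark}

\end{document}
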